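\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ds}{\operatorname{ds}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\err}{\operatorname{err}}

\begin{document}
\title{Binary linear and self-orthogonal codes\\ attaining the Griesmer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study for which dimensions $k$ and minimum distances $d$ a binary linear code attains the Griesmer bound. Helleseth answered this in 1981 for $d\le 2^{k-1}$. For every fixed value of $s=\lceil d/2^{k-1}\rceil$ we give a necessary and sufficient condition that covers all but polynomially many of the $2^{k-1}$ distances. It is the classical condition of Belov, Logachev, and Sandimirov, corrected by a term made up of finitely many constants. The self-orthogonal case is settled to the same extent. The proof rests on a converse to the Solomon--Stiffler construction: a binary code with point multiplicities at most $s$ arises from $s$ simplex codes by subtracting cones over the members of a finite list, up to a number of points that is polynomial in $n-2d+s$.
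\end{abstract}

\section{Introduction}
Let $n_2(k,d)$ be the least length of a binary linear code with dimension $k$ and minimum distance at least $d$, and let $\tilde n_2(k,d)$ be the least length of a self-orthogonal one. The Griesmer bound \cite{Gr} states that $n_2(k,d)\ge g_2(k,d):=\sum_{i<k}\lceil d/2^i\rceil$, and there is a variant for self-orthogonal codes \cite{SLHK}. Both functions are known for $k\le 8$, the first by \cite{BJV} and the second by the recent work of Kurz \cite{Ku}. For general $k$, the first question is when these bounds are attained. It goes back to Solomon and Stiffler \cite{SS}. Write
\begin{equation}\label{eq_d}
 s=\left\lceil \frac{d}{2^{k-1}}\right\rceil,\qquad d=2^{k-1}\Big(s-\sum_{i=1}^h 2^{-c_i}\Big),\qquad 1\le c_1<\dots<c_h\le k-1 .
\end{equation}
Belov, Logachev, and Sandimirov \cite{BLS} showed that $n_2(k,d)=g_2(k,d)$ whenever
\begin{equation}\label{eq_belov}
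 h\le s\qquad\text{or}\qquad c_1+\dots+c_{s+1}\ge k,
\end{equation}
and they found one further small family. Helleseth \cite{He81} proved that these are all the parameters with $s=1$. For $s\ge 2$ there are others \cite{HvT,He83}. The codes were classified in \cite{He84} when $h=2$ or no two of the $c_i$ are consecutive, which accounts for an exponentially small proportion of the distances. For the related work on minihypers see \cite{Ha,St}.

Here we treat arbitrary $s$. Theorem~\ref{thm_main} shows that, for $h>s$ and outside an explicit exceptional set, a Griesmer code exists iff
\[
 c_1+\dots+c_{s+1}+\beta\ge k .
\]
The correction $\beta$ depends only on $c_1,\dots,c_{s+1}$ and is bounded in terms of $s$. It vanishes unless two of these numbers are consecutive and themselves bounded in terms of $s$. For fixed $s$ the exceptional set has $k^{O(1)}$ elements, and uniformly in $s$ its density is at most $2^{-k^{\Omega(1)}}$. It follows that, for fixed $s$, the bound is attained for $\Theta(2^{sk/(s+1)})$ distances and that almost all of them satisfy~(\ref{eq_belov}). For $s=2$ and large $k$, the only other non-exceptional parameters are those of Helleseth and van Tilborg \cite{HvT}.

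The main tool, Theorem~\ref{thm_structure}, describes all binary codes with bounded point multiplicity and small $n-2d$, whether they are optimal or not. Our solution of the existence problem is not complete. The exceptional distances remain undecided, and the constants that make up $\beta$, which are maximum dimensions of certain divisible codes, are evaluated only in part. The results concern large $k$ and add no entries to the tables for $k=9$.

Section~\ref{sec_prelim} translates codes into positive definite functions, and Section~\ref{sec_structure} proves the structure theorem. In Section~\ref{sec_tight} we decompose the functions that belong to Griesmer codes. The existence criterion follows in Section~\ref{sec_main} and its self-orthogonal version in Section~\ref{sec_SO}.

\section{Preliminaries}\label{sec_prelim}
All vector spaces are finite and over $\F_2$. The symbols $C,C_0,C_1,\dots$ denote sufficiently large absolute constants.

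\subsection{Griesmer codes}
An $[n,k,d]_2$ code has minimum distance at least $d$. It is a \emph{Griesmer code} if $n=g_2(k,d)$. In the notation of~(\ref{eq_d}) we have
\begin{equation}\label{eq_g}
 g_2(k,d)=2d-s+h .
\end{equation}
A code is \emph{$\Delta$-divisible} if $\Delta$ divides all its weights, and it has \emph{full length} if no coordinate vanishes identically. Griesmer codes have full length. We need two known results.

\begin{theorem}[\cite{Wa98}]\label{thm_ward}
If $2^i$ divides $d$, then every $[g_2(k,d),k,d]_2$ code is $2^i$-divisible.
\end{theorem}

\begin{theorem}[\cite{He81}]\label{thm_helleseth}
Let $s=1$. Then $n_2(k,d)=g_2(k,d)$ iff~(\ref{eq_belov}) holds or $c_1,\dots,c_h$ are consecutive integers with $c_h\ge k-2$.
\end{theorem}

\subsection{Multisets of points and positive definite functions}
Let $V$ be a space with dual $V^*$. For $f\colon V\to\mathbb R$ and $\xi\in V^*$ put
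\[
 \hat f(\xi)=\frac1{|V|}\sum_{x\in V}f(x)(-1)^{\xi(x)},\qquad\text{so that}\qquad f(x)=\sum_{\xi\in V^*}\hat f(\xi)(-1)^{\xi(x)} .
\]
The function $|V|\hat f$ is the \emph{transform} of $f$, and $\hat f(0)$ is its \emph{mean}. We write $\hat f(\Omega)=\sum_{\xi\in\Omega}\hat f(\xi)$ and $\|f\|_p=(\sum_\xi|\hat f(\xi)|^p)^{1/p}$. The characteristic function of a set $S$ is $\chi_S$.

We call $f$ \emph{positive definite} if $\hat f\ge0$, and \emph{admissible} if in addition its values are integers. A positive definite function satisfies $|f(x)|\le f(0)=\|f\|_1$, and we call $f(0)$ its \emph{mass}. Its \emph{vertex} is the subspace $\{x: f(x)=f(0)\}=(\supp\hat f)^\perp$, which consists of the translations that fix $f$. The \emph{rank} $\rk(f)$ is the codimension of the vertex, and the \emph{width} is the number of cosets of the vertex on which $f$ is non-zero. Thus $f$ is a weighted cone, and the width is the size of its base. The vertex of a sum of positive definite functions is the intersection of their vertices.

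Two operations preserve positive definiteness. The Fourier coefficients of the \emph{restriction} $f|_K$ to a subspace $K$ are the sums of $\hat f$ over the cosets of $K^\perp$. In particular, restriction never lowers the mean. The \emph{projection} $f/K$ is the function on $V/K$ obtained by summing $f$ over each coset. Its transform is the transform of $f$ restricted to $K^\perp$. We abbreviate $f/\langle x\rangle$ by $f/x$.

The columns of a generator matrix of a full-length code form a multiset $\cM$ of points, i.e.\ of non-zero vectors of $V=\F_2^k$, see \cite{DS}. The codeword belonging to $\xi\in V^*$ has weight $\wt(\xi)=\sum_{\xi(x)=1}\cM(x)$.

\begin{lemma}\label{lem_dictionary}
Let $\cM$ be a multiset of $n$ points and let $s,d$ be integers with $1\le d\le s2^{k-1}$. Put $f(x)=s-\cM(x)$ for $x\ne0$ and $f(0)=n-2d+s$. Then $\cM$ defines an $[n,k,d]_2$ code iff $f$ is admissible. Every admissible function with mean $s-d/2^{k-1}$ and $f(x)\le s$ for $x\neq0$ arises in this way.
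\end{lemma}
\begin{proof}
The transform of $f$ equals $s2^k-2d$ at $0$ and $2(\wt(\xi)-d)$ at $\xi\ne0$. For the last statement, note that $f(0)$ is determined by the mean and the other values.
\end{proof}

\subsection{Sets with many additive quadruples}
An \emph{additive quadruple} of $A\subseteq V$ is an element of $A^4$ with sum zero. If $f$ is supported on $A$ and $|f|\le t$, then $A$ has at least $t^{-4}|V|^3\|f\|_4^4$ of them.

\begin{lemma}\label{lem_pfr}
Let $M\ge2$. If $A\ne\emptyset$ has at least $|A|^3/M$ additive quadruples, then there is a subspace $K$ with $|A\cap K|\ge M^{-C_0}\max\{|A|,|K|\}$.
\end{lemma}
\begin{proof}
The Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV} gives $A'\subseteq A$ with $|A'|\ge M^{-O(1)}|A|$ and $|A'+A'|\le M'|A'|$, where $M'=M^{O(1)}$. By the polynomial Freiman--Ruzsa theorem \cite[Theorem 1.2]{GGMT}, the set $A'$ is covered by at most $2(M')^{12}$ cosets of a subspace of size at most $|A'|$. Let $K$ be the span of a coset that contains the most elements of $A'$.
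\end{proof}

\section{Binary codes with bounded point multiplicity}\label{sec_structure}
In this section $s$ and $t$ are arbitrary integers with $1\le s\le t$ and $t\ge2$. We show that an admissible function with mass at most $t$, whose other values are bounded by $s$, is essentially a sum of cones of bounded width, see Theorem~\ref{thm_structure}.

The scheme of averaging over a subspace, rounding, and iterating is due to Green and Sanders \cite{GS}. They treat all integer-valued functions with $\|f\|_1\le t$, and the bounds in \cite{GS,Sa} are at least exponential in a power of $t$. Positivity of entrywise products, which underlies Lemma~\ref{lem_norm}, was used for graphs with small least eigenvalue in \cite{JMTZ,RST}. The results of \cite{JMTZ} on cliques in such graphs correspond to projective codes.

\begin{lemma}\label{lem_norm}
Let $f$ be admissible with $f(0)\le t$ and $0\le f(x)\le s$ for $x\ne0$. If $p>1$ and $|V|^{1-1/p}\ge t^{2s}$, then $\|f\|_p\le 2s^2$.
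\end{lemma}
\begin{proof}
Since $(\sum a_i)^p\ge\sum a_i^p$ for $a_i\ge0$, positive definite functions satisfy $\|\varphi\psi\|_p\ge\|\varphi\|_p\|\psi\|_p$. Put $B=\max_{0\le i\le s}\|f^i\|_p\ge1$. The absolute values of the coefficients of the polynomial $\binom zi$ add up to $1$, so $\|\binom fi\|_p\le B$ for $i\le s$.

For $j\ge1$ we have $z^j=\sum_{i\ge1}a_{j,i}\binom zi$, where $a_{j,i}\le i^j$ counts surjections from a $j$-set onto an $i$-set. Hence
\[
 f^j=\sum_{i=1}^s a_{j,i}\binom fi+\lambda_j\chi_{\{0\}}\qquad\text{with } 0\le\lambda_j\le t^j .
\]
As $\|\chi_{\{0\}}\|_p=|V|^{1/p-1}$, we get $\|f^j\|_p\le(s+1)s^{2s}B$ for all $0\le j\le 2s$. If $B=\|f^i\|_p$, then $B^2\le\|f^{2i}\|_p$, so that $B\le(s+1)s^{2s}$. Finally, $\|f\|_p^{2s}\le\|f^{2s}\|_p\le(s+1)^2s^{4s}\le(2s^2)^{2s}$.
\end{proof}

\begin{lemma}\label{lem_flat}
Let $f$ be admissible with $f(0)\le t$ and $0\le f(x)\le s$ for $x\ne0$. Let $0<\delta\le\frac12$ and $J=(t/\delta)^{(2s)^{C_1}}$. If $|V|\ge J^2$, then $f$ has variance at most $\delta$ on some subspace of index at most $J$.
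\end{lemma}
\begin{proof}
Put $\gamma=1/(9C_0)$, $p=1+\gamma$, and $\alpha_0=(2s)^{-72C_0}$. Call a subspace \emph{large} if it has at least $J$ elements. We take $C_1$ so large that Lemma~\ref{lem_norm} applies on every large subspace and that $J\ge 2t^2/\delta$. Then the mean of $f$ on a large subspace lies in $[0,s+\frac14]$.

It suffices to prove the following claim: if $|K|\ge(t/\delta)^7J$ and $f$ has variance greater than $\delta$ on $K$, then the mean increases by at least $(2s)^{-O(1)}$ on passing to some subspace of index at most $(t/\delta)^7$ in $K$. Indeed, this step can be repeated only $(2s)^{O(1)}$ times, and the implied constants do not depend on $C_1$.

Let $\mu$ be the mean on $K$ and $a\in\{0,\dots,s\}$ a nearest integer. For a large subspace $K'\le K$ let $A=\{x\in K'\setminus\{0\}: f(x)\ne a\}$ and $\alpha=\alpha(K')=|A|/|K'|$. From $\delta<s^2\alpha(K)+t^2/|K|$ we get $\alpha(K)>\delta/(2s^2)$. On $K'$ the function $\varphi=(f-a)\chi_A$ satisfies $\|\varphi\|_2^2\ge\alpha$ and $\|\varphi\|_p\le2s^2+s+1\le4s^2$. H\"older's inequality gives
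\[
 \|\varphi\|_4^4\ge\alpha^{\frac{4-p}{2-p}}(4s^2)^{-\frac{2p}{2-p}}\ge\alpha^{3+3\gamma}(4s^2)^{-4}.
\]
Since $|\varphi|\le s$, Lemma~\ref{lem_pfr} applies to $A$ with $M=(2s)^{12}\alpha^{-3\gamma}$. If $0<\alpha\le\alpha_0$, then $M^{-C_0}\ge\alpha^{1/2}$, so we obtain $K''\le K'$ of index at most $\alpha^{-3/2}$ with $\alpha(K'')\ge\alpha^{1/2}$. Iterating from $K$, we reach a subspace $K'$ with $\alpha(K')>\alpha_0$. Its index in $K$ is at most $\alpha(K)^{-3}\le\frac12(t/\delta)^7$, so all subspaces on the way are large.

Let $\mu'\ge\mu$ and $v$ be the mean and the variance on $K'$. Suppose that $v\le\alpha_0/2$, and let $a'$ be an integer nearest to $\mu'$. Then $(\mu'-a')^2\le v$, so the mean of $(f-a')^2$ on $K'$ is at most $\alpha_0$. This forces $a'\ne a$, and hence $\mu'\ge a+\frac34\ge\mu+\frac14$.

If $v>\alpha_0/2$, let $\theta$ be the largest Fourier coefficient of $f|_{K'}$ at a non-zero form. Then $v\le\theta^{2-p}(2s^2)^p$, so $\theta\ge(\alpha_0/(8s^4))^2$. On the corresponding hyperplane of $K'$ the mean is $\mu'+\theta$.
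\end{proof}

Next we show that rounding preserves positive definiteness exactly, provided the mass is small.

\begin{lemma}\label{lem_round}
Let $m\ge0$ be an integer, $\varphi$ positive definite, and $b$ integer-valued with $b(0)\le m$. If $|b-\varphi|<2^{-m-1}$ everywhere, then $b$ is admissible.
\end{lemma}
\begin{proof}
We use induction on $m$. Note that $b(0)\ge0$. For $m=0$ we have $|\varphi|\le\varphi(0)<\frac12$, so $b=0$. Let $m\ge1$. Multiplying both functions by a character preserves the hypotheses, so it suffices to show $\sum_xb(x)\ge0$. This is clear unless $b(x)\le-1$ for some $x\ne0$. In that case $b/x$ and $\varphi/x$ satisfy the hypotheses with $m-1$, and $b/x$ has the same sum as $b$.
\end{proof}

\begin{proposition}\label{prop_one_pass}
Let $f$ be admissible with $f(0)\le t$ and $|f(x)|\le s$ for $x\ne0$, and put $L=t^{(2s)^{C_2}}$. Then $f=b_1+\dots+b_m+e$, where
\begin{itemize}[noitemsep]
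\item[(1)] each $b_i$ is admissible and non-zero, with mass at most $s$ and width at most $L$;
\item[(2)] $|e(x)|\le e(0)$ for all $x$, and $|\supp e|\le L$;
\item[(3)] all summands are invariant under the vertex of $f$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $M=4t^6$, $\eta=2^{-3s-4}M^{-C_0}$, and $\varepsilon=(t+1)2^{2s+1}\eta$, so that $(t+1)\varepsilon\le2^{-s-3}$. Call a subspace $K$ \emph{flat} if $f$ has variance at most $\eta^2$ and mean $\hat f(K^\perp)\le s+\frac14$ on $K$. For $\Omega\subseteq V^*$ define
\[
 \varphi_\Omega(x)=\sum_{\xi\in\Omega}\hat f(\xi)(-1)^{\xi(x)},
\]
and let $\err(\Omega)$ be the largest distance of a value of $\varphi_\Omega$ from $\Z$. We have $\err(V^*)=0$. If $\hat f(\Omega)<\frac12$, then $\hat f(\Omega)=\varphi_\Omega(0)\le\err(\Omega)$.

\emph{Step 1: one flat subspace.} Let $K$ be flat. The average of $\varphi_\Omega$ over $x+K$ is $\varphi_{\Omega\cap K^\perp}(x)$. By Parseval's identity its variance on this coset is at most $\sum_\Xi\hat f(\Xi)^2\le\eta^2$, where $\Xi$ runs over the cosets of $K^\perp$ other than $K^\perp$. So some value on the coset is within $\eta$ of the average, and
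\begin{equation}\label{eq_err}
 \err(\Omega\cap K^\perp)\le\err(\Omega)+\eta,\qquad \err(\Omega\setminus K^\perp)\le2\err(\Omega)+\eta .
\end{equation}

\emph{Step 2: several flat subspaces.} Let $K_1,\dots,K_i$ be flat, where $i\le t+1$, and put $\Omega_i=K_i^\perp\setminus\bigcup_{l<i}K_l^\perp$. We claim that $\err(\Omega_i)\le\varepsilon$. Start with $\Omega=K_i^\perp$. For $l=1,\dots,i-1$, remove $K_l^\perp$ from the current set $\Omega$ if $\hat f(\Omega\cap K_l^\perp)\ge\frac12$, and skip $l$ otherwise. There are at most $2s$ removals, so~(\ref{eq_err}) gives $\err(\Omega)+\eta\le2^{2s+1}\eta$ throughout. For a skipped index we therefore have
\[
 \hat f(\Omega\cap K_l^\perp)\le\err(\Omega\cap K_l^\perp)\le2^{2s+1}\eta .
\]
The final set contains $\Omega_i$ and satisfies $\hat f(\Omega\setminus\Omega_i)\le(i-1)2^{2s+1}\eta$, which proves the claim.

Let $b_i$ arise from $\varphi_{\Omega_i}$ by rounding to the nearest integer. Then $b_i(0)\le s$, and $b_i$ is admissible by Lemma~\ref{lem_round}. It is invariant under $K_i$ and under the vertex of $f$.

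\emph{Step 3: choosing the subspaces.} Suppose that flat subspaces $K_1,\dots,K_m$ have been chosen such that $b_1,\dots,b_m$ satisfy~(1), where $0\le m\le t+1$. The function $e=f-\sum_{i\le m}b_i$ is within $m\varepsilon<\frac14$ of the positive definite function $\varphi_\Omega$, where $\Omega=V^*\setminus\bigcup_{i\le m}K_i^\perp$. As $e$ is integer-valued, this gives $|e(x)|\le e(0)$. In particular $m\le\sum_i b_i(0)\le t$, $|e|\le t$, and $\|e\|_1\le2t$. If $A=\supp e$ has at most $L$ elements, we are done. Otherwise we construct $K_{m+1}$. Since $m\le t$, the process must terminate.

H\"older's inequality gives $\|e\|_4^4\ge\|e\|_2^6/\|e\|_1^2\ge(|A|/|V|)^3/(4t^2)$. So $A$ has at least $|A|^3/M$ additive quadruples. Let $K$ be given by Lemma~\ref{lem_pfr}. We apply Lemma~\ref{lem_flat} to $(f+s)|_K$ with the parameters $2s$, $2t$, and $\delta=\eta^2$. Since $2t/\eta^2=t^{O(s)}$, we can choose $C_2$ such that $L\ge2M^{C_0}J^2$, and then $|K|\ge J^2$. The resulting subspace $K_{m+1}\le K$ has at least $J\ge4t$ elements, so it is flat. Moreover $|K_{m+1}|\ge2|A|/L$.

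Wherever $e\ne b_{m+1}$, the function $\varphi_\Omega$ differs by at least $\frac12$ from its coset average $\varphi_{\Omega_{m+1}}$. By Step~1 and Chebyshev's inequality, this happens on a proportion of at most $4\eta^2<M^{-C_0}$ of each coset of $K_{m+1}$. On some coset $A$ has density at least $M^{-C_0}$, so $b_{m+1}\ne0$. On every coset where $b_{m+1}$ is non-zero, $A$ has density at least $\frac12$. Hence the width of $b_{m+1}$ is at most $2|A|/|K_{m+1}|\le L$.
\end{proof}

\begin{theorem}\label{thm_structure}
Let $f$ be admissible with $f(0)\le t$ and $|f(x)|\le s$ for $x\ne0$. Then $f=b_1+\dots+b_m+e$, where the $b_i$ are admissible functions of mass at most $s$ and width at most $2^{(2s)^{C_3}}$, and
\[
 |e(x)|\le e(0)\ \text{ for all } x,\qquad|\supp e|\le t^{(2s)^{C_3}} .
\]
If $f(0)\le s$, one can take $e=0$.
\end{theorem}
\begin{proof}
First let $f(0)\le s$. Extend $f$ to $V\oplus\F_2^l$ so that it is invariant under $\F_2^l$, and apply Proposition~\ref{prop_one_pass} with $t=2s$. If $2^l>L$, then (2) and (3) force $e=0$. The $b_i$ descend to $V$ and have width at most $(2s)^{(2s)^{C_2}}$. In general, apply Proposition~\ref{prop_one_pass} to $f$ and then the first case to each $b_i$.
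\end{proof}

After factoring out the vertex and restricting to the span of the support, the $b_i$ belong to a finite list that depends only on $s$. By Lemma~\ref{lem_dictionary}, the theorem applies to every full-length $[n,k,d]_2$ code with point multiplicities at most $s$ and $n-2d+s\le t$. Outside at most $t^{(2s)^{C_3}}$ points, its multiset equals $s\chi_V-b_1-\dots-b_m$ with $m\le t$. The Solomon--Stiffler codes are those where $e=0$ and each $b_i$ is the characteristic function of a subspace.

\section{Minihypers of binary Griesmer codes}\label{sec_tight}
The \emph{digits} of a dyadic rational $\mu\ge0$ are the positive integers $c$ such that $2^{-c}$ occurs in its binary expansion. Let $\ds(\mu)$ be $\lfloor\mu\rfloor$ plus the number of digits. Then
\[
 \ds(2\mu)=\ds(\mu)+\lfloor\mu\rfloor,\qquad \ds(\mu+\mu')\le\ds(\mu)+\ds(\mu'),
\]
with equality on the right iff $\mu$ and $\mu'$ have no common digit. An admissible function $f$ with mean $\mu$ is \emph{tight} if $f(0)=\ds(\mu)$, and by its digits we mean those of $\mu$. By Lemma~\ref{lem_dictionary} and~(\ref{eq_g}), we have $n_2(k,d)=g_2(k,d)$ iff there is a tight function on $\F_2^k$ with mean $\sum_i2^{-c_i}$ and $f(x)\le s$ for $x\ne0$.

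A vector $x\ne0$ is \emph{low} if $f(x)=\lfloor\mu\rfloor$. A form $\zeta\ne0$ is a \emph{root} if $\hat f(\zeta)=0$, so roots correspond to codewords of minimum weight. A \emph{root line} consists of three roots with sum zero. Their kernels cover $V$. The restriction of a tight function to the kernel of a root is tight, since mass and mean are unchanged. The next lemma collects standard facts about Griesmer codes in this language.

\begin{lemma}\label{lem_tight}
Let $f$ be admissible on a $k$-dimensional space $V$, with mean $\mu$ and transform $F$. Then $f(0)\ge\ds(\mu)$. If $f$ is tight, the following hold.
\begin{itemize}[noitemsep]
\item[(1)] We have $f\ge\lfloor\mu\rfloor$, the low vectors span $V$, and $f/x$ is tight for each low vector $x$.
\item[(2)] If $2^i$ divides $F(0)$, where $i\le k$, then $2^i$ divides all values of $F$, and $V^*$ has an $i$-dimensional subspace whose non-zero elements are roots.
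\item[(3)] If $f$ is a sum of admissible functions, these are tight and their digits partition those of $f$.
\item[(4)] If $0<\mu<1$ has smallest digit $c$, then every subspace of dimension $c+1$ contains a vector $x\ne0$ with $f(x)\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
The inequality is trivial for $k=0$. For $k>0$ there is an $x\ne0$ with $f(x)\le\lfloor\mu\rfloor$, because $f(0)\ge\mu$. Induction applied to $f/x$ gives $f(0)+f(x)\ge\ds(\mu)+\lfloor\mu\rfloor$, and this holds for every $x\ne0$. The inequality and two of the statements in~(1) follow. Outside the kernel of $\xi\ne0$ the mean of $f$ is $\mu-\hat f(\xi)\le\mu$, so no hyperplane contains all low vectors.

For (2) let $i\ge1$. Lemma~\ref{lem_dictionary} with a large $s$ turns $f$ into a Griesmer code, and Theorem~\ref{thm_ward} gives the divisibility. After $k-i$ projections through low vectors we have a tight function with integral mean. It is constant, which yields the roots.

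Statement (3) follows from the subadditivity of $\ds$. If $U$ violated (4), then $f/U$ would have mass $\ds(\mu)$ and mean $2^{c+1}\mu$, although $\ds(2^{c+1}\mu)=\ds(\mu)+1$.
\end{proof}

We want to split a tight function at every gap between its digits, which extends the case of \cite{He84} where all digits are isolated. The induction over projections and restrictions resembles the recent proofs of Ward's conjecture \cite{DZ,Zh}. It leaves one Fourier coefficient uncontrolled, and the next lemma deals with that coefficient.

\begin{lemma}\label{lem_one_negative}
Let $u\colon V\to\Z$ have a transform divisible by $4$ and a root line. Suppose that $u|_{\ker\zeta}$ is tight for every root $\zeta$. Then $\hat u$ cannot have exactly one negative value.
\end{lemma}
\begin{proof}
Take a counterexample of least dimension $k$, with mean $\mu$ and $\hat u(\xi^*)<0$. Restricting to the kernel of a root $\zeta$ shows that $\mu\ge0$, $u(0)=\ds(\mu)$, and $\hat u(\xi^*)+\hat u(\xi^*+\zeta)\ge0$. In particular $\xi^*\ne0$ and $k\ge3$. If $k=3$, all Fourier coefficients lie in $\frac12\Z$. Summing those at non-zero forms gives the contradiction
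\[
 \tfrac12\ge\ds(\mu)-\mu\ge-2\hat u(\xi^*)\ge1 .
\]

Let $k\ge4$. The mean of $u$ on $\ker\xi^*$ is less than $\mu\le u(0)$, so there is a non-zero $x\in\ker\xi^*$ with $u(x)\le\lfloor\mu\rfloor$. For every root $\zeta$ with $\zeta(x)=0$, the vector $x$ is low for $u|_{\ker\zeta}$, so that $(u|_{\ker\zeta})/x$ is tight. Hence $u/x$ is a smaller counterexample as soon as it has a root line.

Some root $\zeta$ of the given line vanishes at $x$. The tight function $u'=(u|_{\ker\zeta})/x$ is defined on a space of dimension at least $2$ and has an even sum. It has a low vector $z$ with $\xi^*(z)=1$, and $u'/z$ has a root by Lemma~\ref{lem_tight}.(2). This root corresponds to a pair $\{\zeta',\zeta'+\zeta\}$ of forms vanishing at $x$ and $z$, so the pair contains neither $0$ nor $\xi^*$. The two values of $\hat u$ on it are non-negative with sum zero. Thus $\zeta,\zeta',\zeta+\zeta'$ is a root line of $u/x$.
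\end{proof}

\begin{lemma}\label{lem_split}
Let $f$ be tight on a $k$-dimensional space, with transform $F$. Let $Q\le2^k$ be a power of two such that $\rho:=F(0)\bmod Q$ is less than $Q/2$. Then $F\bmod Q$ is the transform of an integer-valued function $u$.
\end{lemma}
\begin{proof}
Whenever the conclusion holds, $u$ and $f-u$ are admissible, hence tight. Then $u\ge0$, so $F\bmod Q\le\rho$ everywhere. We use induction on $k$, and for fixed $k$ on the mass. For $Q\le2$ take $u=0$, and for $Q=2^k$ subtract from $f$ the integer part of its mean. So let $4\le Q<2^k$.

If $F(0)$ is odd, all values of $F$ are odd, and we put $S=\{0\}$. If $F(0)\equiv2\pmod4$, let $y=\sum_xf(x)x\in V$. Then $F(\xi)\equiv2+2\xi(y)\pmod4$, and $y\ne0$ because there is a root. In this case we put $S=\langle y\rangle$. In both cases $f-\chi_S$ is admissible, hence tight. We apply the induction hypothesis to it and add $\chi_S$ to the result.

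Now let $4\mid F(0)$. Then $4$ divides all values of $F$ and there is a root line. The induction hypothesis for $f/x$ gives $F(\xi)\bmod Q\le\rho$ whenever $\xi$ vanishes at a low vector $x$. Since the low vectors span $V$, this covers all forms but at most one. Let $U(\xi)$ be the representative of $F(\xi)$ modulo $Q$ in $(\rho-Q,\rho]$, and let $u$ be the real function with transform $U$. Then $U$ has at most one negative value.

Let $\zeta$ be a root of $f$. The function $f|_{\ker\zeta}$ has transform $\frac12(F(\xi)+F(\xi+\zeta))$, and we apply the induction hypothesis to it with modulus $Q/2$. It shows that $(F(\xi)+F(\xi+\zeta))\bmod Q$ lies in $[0,\rho]$ and is twice the transform of a tight function. The congruent number $U(\xi)+U(\xi+\zeta)$ lies in $(\rho-Q,2\rho]$, so the two are equal. Hence $u|_{\ker\zeta}$ is tight. Using a root line we see that $u$ is integer-valued, with $u(0)=\ds(\rho/2^k)$.

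It remains to exclude $U(\xi^*)<0$ for some $\xi^*$. In that case $f^*=u+\chi_{\ker\xi^*}$ is admissible since $Q\le2^{k-1}$, and tight since $\rho/2^k<\frac14$. Its transform is congruent to $U$ modulo $Q$, and its roots are exactly those of $u$. The previous paragraph, applied to $f^*$, shows that $u|_{\ker\zeta}$ is tight for every root $\zeta$ of $u$. This contradicts Lemma~\ref{lem_one_negative}.
\end{proof}

A \emph{run} of a set of positive integers is a maximal subset of consecutive ones. The run $a+1,\dots,a+r$ has \emph{type} $(a,r)$, and so has a tight function with mean $2^{-a}-2^{-a-r}$. By Lemma~\ref{lem_split}, a tight function with mean less than $1$ is a sum of tight functions, one for each run of its digits. A \emph{block} is a non-zero tight function with mean less than $1$ that is not a sum of two non-zero admissible functions. The digits of a block are thus consecutive.

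\begin{lemma}\label{lem_block}
A block of type $(a,r)$ has rank at most $a+(2r)^{C_4}$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm_structure} the block $b$ has width $w\le2^{(2r)^{C_3}}$. Its mean lies between $2^{-a-1}$ and $rw2^{-\rk(b)}$.
\end{proof}

\begin{proposition}\label{prop_divisible}
Let $f$ be tight with mean in $(0,1)$, mass at most $t$, and $f(x)\le s$ for $x\ne0$, where $1\le s\le t$ and $t\ge 2$. If $\sum_xf(x)$ is divisible by a power of two $Q>2t^{1+(2s)^{C_3}}$, then $f$ is a sum of blocks of mass at most $s$.
\end{proposition}
\begin{proof}
Take the decomposition of Theorem~\ref{thm_structure} and put $E=\sum_xe(x)$, so that $|E|<Q/2$. The admissible function $f-e$ has mass $f(0)-e(0)\le f(0)$ and sum $\sum_xf(x)-E$. If $E\ne0$, this sum is less than $|V|$ and has more ones in its binary expansion than $\sum_xf(x)$, contrary to Lemma~\ref{lem_tight}. So $E=0$, and the same lemma gives $e(0)=0$, i.e.\ $e=0$. Now split the $b_i$ into blocks.
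\end{proof}

We can now define the constants in our criterion. For $a\ge0$ and $r\ge1$ let $\varrho(a,r)$ be the largest dimension of a full-length $2^{a+r-1}$-divisible binary code of length $r2^{a+r}-2^r+1$, and put
\[
 \beta(a,r)=\varrho(a,r)-\sum_{i=1}^r(a+i).
\]

\begin{lemma}\label{lem_beta}
The number $\varrho(a,r)$ is the largest rank of a tight function of type $(a,r)$. Moreover:
\begin{itemize}[noitemsep]
\item[(1)] $\varrho(a,r)\le r(a+r+1)$ and $0=\beta(a,1)\le\beta(a,2)\le\cdots$;
\item[(2)] $\beta(a,r)=0$ for $a\ge(2r)^{C_4}$;
\item[(3)] $\beta(0,2)=1$, and $\beta(a,2)=0$ for $a\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $c=a+r$ and let $f$ have type $(a,r)$. By Lemma~\ref{lem_tight}.(2), the function $2^c\hat f$ defines a multiset of $r2^c-2^r+1$ points of $V^*$. In the corresponding code, which has dimension $\rk(f)$, the word belonging to $x$ has weight $2^{c-1}(r-f(x))$. This correspondence can be reversed, which proves the first assertion.

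For (1) we argue as in Ward's divisible code bound \cite{Wa92}. The function $f(f-1)\cdots(f-r+1)$ has mean $r!\,2^{-\rk(f)}$, and its Fourier coefficients lie in $2^{-rc}\Z$. As $2^r\nmid r!$, we get $\rk(f)\le rc+r-1$. The function $\chi_{\{0\}}$ on $\F_2^{a+1}$ now gives $\beta(a,1)=0$. The function $f(x)+\chi_{\{0\}}(y)$ on $V\oplus\F_2^{c+1}$ gives the monotonicity.

For (2) write $f$ as a sum of blocks. A block with one digit has that digit as its rank. A block of type $(a',r')$ with $r'\ge2$ has rank at most $2a'$ by Lemma~\ref{lem_block}, which is less than the sum of its digits.

For (3) factor out the vertex of a function of type $(a,2)$ and rank $\varrho(a,2)$. The result defines a Griesmer code with $s=1$, so Theorem~\ref{thm_helleseth} gives $\varrho(a,2)\le\max\{2a+3,a+4\}$. The $[5,4,2]_2$ code shows that $\varrho(0,2)=4$.
\end{proof}

We remark that $\beta(0,r)\ge r-1$ by the doubling construction, cf.\ \cite{BM,BC}. Given a code attaining $\varrho(0,r)$, take the words $(c,c,w)$ with $c$ in this code and $w$ in the $(r+1)$-dimensional simplex code, and adjoin $(\mathbf 1,\mathbf 0,\mathbf 1)$. This shows $\varrho(0,r+1)\ge\varrho(0,r)+r+2$.

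\section{Binary Griesmer codes with arbitrary point multiplicity}\label{sec_main}
We return to the notation of~(\ref{eq_d}). For $h>s$ let $\beta$ be the sum of the numbers $\beta(a,r)$ over the runs of $\{c_1,\dots,c_{s+1}\}$, where $(a,r)$ is the type of the run. We call $d$ \emph{exceptional} if there is an integer $d_0$ with
\[
 0<d-d_0\le k^{(2s)^C}
\]
such that $s2^{k-1}-d_0$ has at most $s$ ones in its binary expansion. One may always take $s2^{k-1}-d_0\le2^{k-1}$. So for given $k$ and $s$ there are at most $(k+1)^sk^{(2s)^C}$ exceptional distances.

\begin{theorem}\label{thm_main}
There is an absolute constant $C$ with the following property. Let $h>s$ and assume that
\begin{itemize}[noitemsep]
\item[(a)] $(2s)^C\le k$ and $d$ is not exceptional, or
\item[(b)] $(2r)^C\le k$ for the length $r$ of every run of $\{c_1,\dots,c_h\}$.
\end{itemize}
Then $n_2(k,d)=g_2(k,d)$ iff $c_1+\dots+c_{s+1}+\beta\ge k$.
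\end{theorem}
\begin{proof}
Put $c=c_{s+1}$ and $\Sigma=c_1+\dots+c_{s+1}+\beta$. Lemma~\ref{lem_beta}.(1) gives
\begin{equation}\label{eq_sigma}
 \Sigma\le(s+1)(c+1)\le c(c+1).
\end{equation}
Let $R=s+1$ in case (a), and let $R$ be the largest length of a run in case (b). For sufficiently large $C$ we have $(2R)^{C_4+1}\le\sqrt k/2$.

\emph{Necessity.} Let $f$ be tight with mean $\sum_i2^{-c_i}$ and $f(x)\le s$ for $x\ne0$. We first write $f$ as a sum of blocks such that a block containing both $c_s$ and $c_{s+1}$ has mass at most $R$. In case (b), or if $c_{s+1}>c_s+1$, any decomposition will do. Otherwise let $c_i,\dots,c_j$ be the run containing $c_s$ and $c_{s+1}$. The number
\[
 d_0=2^{k-1}\big(s-2^{-c_1}-\dots-2^{-c_{i-1}}-2^{1-c_i}\big)
\]
satisfies $0<d-d_0\le2^{k-1-c_j}$. Since $i\le s$ and $d$ is not exceptional, we have $2^{k-c_j}>k^{(2s)^C}$. By Lemma~\ref{lem_split}, this run belongs to a tight summand of $f$. The other summands are non-negative, so its values at non-zero vectors are at most $s$. We can therefore apply Proposition~\ref{prop_divisible} to it with $t=k$ and $Q=2^{k-c_j}$.

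Let $b$ be the block containing $c_{s+1}$, let $c_{p+1}$ be its smallest digit, and let $f'$ be the sum of the blocks with digits among $c_1,\dots,c_p$. Then $f\ge f'+b$. Grouping the blocks by runs and using Lemma~\ref{lem_beta}, we get $\rk(f')\le c_1+\dots+c_p+\beta$.

If $p=s$, then $b$ vanishes at all non-zero vectors of the vertex of $f'$. By Lemma~\ref{lem_tight}.(4) this vertex has dimension at most $c$, so $k\le\Sigma$.

If $p<s$, then $b$ has mass at most $R$. The mass of $f'+b$ exceeds $s$, so its vertex is trivial. Lemma~\ref{lem_block} gives
\[
 k\le\rk(f')+\rk(b)\le c_1+\dots+c_{p+1}+\beta+\tfrac12\sqrt k\le\Sigma-c+\tfrac12\sqrt k .
\]
With~(\ref{eq_sigma}) this yields $c^2\ge k-\sqrt k/2$, hence $c\ge\sqrt k/2$. The displayed inequality now shows $k\le\Sigma$.

\emph{Sufficiency.} We adapt the polynomial construction of \cite{BLS}. Let $\Sigma\ge k$, so that $c\ge\sqrt k/2$ by~(\ref{eq_sigma}). Divide $\{c_1,\dots,c_h\}$ into parts as follows. Each run of $\{c_1,\dots,c_{s+1}\}$ with $\beta(a,r)>0$ is a \emph{special} part, and every other digit is a part by itself. The \emph{degree} of a part $a+1,\dots,a+r$ is $\varrho(a,r)$. By Lemma~\ref{lem_beta}, a special part has degree at least $4$ and at most $R((2R)^{C_4}+R+1)\le\sqrt k/2\le c$. So the $w$ parts formed from $c_1,\dots,c_{s+1}$ are those of smallest degree, and their degrees add up to $\Sigma$.

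A degree $l\le3$ occurs at most once. A degree $l\ge4$ occurs at most $1+l/2$ times, because special parts of degree $l$ are disjoint subsets of $\{1,\dots,l\}$ with at least two elements. There are at least that many irreducible binary polynomials of degree $l$. We can thus assign distinct irreducible polynomials $P_j$ to the parts, each with the degree of its part.

For the $j$th part, with $m_j$ elements, choose a tight function $f_j$ of the corresponding type on $\F_2[X]/(P_j)$ with trivial vertex. Let $V$ be the space of polynomials of degree less than $k$, and put
\[
 f(x)=\sum_jf_j(x\bmod P_j).
\]
The reduction maps are surjective, so $f$ is tight with mean $\sum_i2^{-c_i}$. The $j$th term is at most $m_j-1$ unless $P_j$ divides $x$. Any $w$ of the $P_j$ have total degree at least $\Sigma\ge k$, so a non-zero $x\in V$ is divisible by at most $w-1$ of them. Since $\sum_j(m_j-1)=s+1-w$, we obtain $f(x)\le s$ for $x\ne0$.
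\end{proof}

For each $s$, hypothesis (b) fails for a proportion of at most $k2^{-k^{1/C}/2}$ of the distances. Some exceptional set is needed: $s-1$ simplex codes followed by a unit matrix form a Griesmer code with $d=(s-1)2^{k-1}+1$, although $\Sigma\le(s+1)(s+2)$. For $s=1$, the additional parameters in Theorem~\ref{thm_helleseth} are exceptional with $d-d_0\le2$.

The next two consequences do not require the values of $\beta(a,r)$ for $r\ge3$.

\begin{corollary}
Let $k$ be sufficiently large and let $2^{k-1}<d\le2^k$ be non-exceptional. Then $n_2(k,d)=g_2(k,d)$ iff~(\ref{eq_belov}) holds or
\[
 2^{k-1}+2^{k-3}-15\le d\le2^{k-1}+2^{k-3}-8 .
\]
\end{corollary}
\begin{proof}
If $c_1,c_2,c_3$ form a run with $\beta>0$, then $\Sigma$ is bounded by Lemma~\ref{lem_beta}. Otherwise $\beta>0$ only for $(c_1,c_2)=(1,2)$, where $\beta=1$. So for large $k$ the criterion differs from~(\ref{eq_belov}) exactly when $(c_1,c_2,c_3)=(1,2,k-4)$.
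\end{proof}
These eight distances are the ones found by Helleseth and van Tilborg \cite{HvT}.

\begin{corollary}
Fix $s$ and let $k\to\infty$. The number of distances $d$ with $\lceil d/2^{k-1}\rceil=s$ and $n_2(k,d)=g_2(k,d)$ is $\Theta(2^{sk/(s+1)})$. All but an exponentially small proportion of them satisfy~(\ref{eq_belov}).
\end{corollary}
\begin{proof}
Only polynomially many distances are exceptional or have $h\le s$. Each choice of $c_1,\dots,c_{s+1}$ with $c_{s+1}=c$ belongs to $2^{k-1-c}$ distances. Condition~(\ref{eq_belov}) forces $c>k/(s+1)$ and leaves at most $((s+1)c-k)^s$ choices. Summing over $c$ gives $O(2^{k-k/(s+1)})$ distances, and $c_i=\lceil k/(s+1)\rceil+i$ gives a matching lower bound.

The remaining parameters have $\beta>0$, so $c_1$, $c_2$, and $\beta$ are bounded in terms of $s$. For $s=1$ this bounds $k$. For $s\ge2$ the same count, applied to $c_3,\dots,c_{s+1}$, gives $O(2^{k-k/(s-1)})$ distances.
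\end{proof}

\section{Binary self-orthogonal codes with arbitrary dimension}\label{sec_SO}
Self-orthogonal binary codes have even weights, so let $d$ be even and $k\ge2$. Put $\tilde g_2(k,d)=g_2(k,d)$ if $4\mid d$, and $\tilde g_2(k,d)=g_2(k,d)+1$ otherwise. Then $\tilde n_2(k,d)\ge\tilde g_2(k,d)$, see \cite{Ku,SLHK}, where the constructions in the following lemma can also be found.

\begin{lemma}\label{lem_SO}
If $4\mid d$, then $\tilde n_2(k,d)=\tilde g_2(k,d)$ iff $n_2(k,d)=g_2(k,d)$. If $d\equiv2\pmod4$, then $\tilde n_2(k,d)=\tilde g_2(k,d)$ iff $d+2>2^{k-1}$ and $n_2(k,d+2)=g_2(k,d+2)$.
\end{lemma}
\begin{proof}
A Griesmer code with $4\mid d$ is $4$-divisible by Theorem~\ref{thm_ward}, hence self-orthogonal. Now let $d\equiv2\pmod4$, so that $g_2(k,d+2)=\tilde g_2(k,d)+2$.

On a self-orthogonal $[\tilde g_2(k,d),k,d]_2$ code, half the weight modulo $2$ is a linear form. It is non-zero, since the code is too short for minimum distance $d+2$. Appending this form twice gives a Griesmer code for $d+2$ with a repeated column. By Lemma~\ref{lem_tight}.(1) its point multiplicities are at most $\lceil(d+2)/2^{k-1}\rceil$, so $d+2>2^{k-1}$.

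Conversely, a Griesmer code for $d+2>2^{k-1}$ is self-orthogonal. It has a repeated column, since otherwise all weights would be at most $2^{k-1}$. Deleting two equal columns gives the required code.
\end{proof}

Together with Theorem~\ref{thm_main} and the sufficiency of~(\ref{eq_belov}), this gives the criterion for self-orthogonal codes.

\begin{theorem}
Let $d$ be even, and let $s$, $h$, $c_i$, and $\beta$ belong to $d'=4\lceil d/4\rceil$. Assume that $h\le s$ or that $d'$ satisfies (a) or (b) of Theorem~\ref{thm_main}. Then $\tilde n_2(k,d)=\tilde g_2(k,d)$ iff both of the following hold:
\begin{itemize}[noitemsep]
\item[(1)] $4\mid d$ or $s\ge2$;
\item[(2)] $h\le s$ or $c_1+\dots+c_{s+1}+\beta\ge k$.
\end{itemize}
\end{theorem}

\end{document}
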